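# Robust matrix completion with linear dependence on the rank and no condition number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We recover a $\mu$-incoherent $n\times n$ matrix of rank $r$ and condition number $\kappa$ from entries sampled at rate $p$, when a fraction $\alpha$ of each row and column is corrupted. Fu, Wang and Wei proved entrywise linear convergence of their method ARMC, in the presence of noise, for $np\gtrsim\kappa^3\mu^2r^2\log^2n$ and $\alpha\lesssim1/(\kappa^2\mu r)$. We obtain entrywise linear convergence, with a smaller noise floor, for $np\gtrsim\mu r\log(2r)\log n$ and $\alpha\lesssim1/(\mu r)$. The algorithm is a singular value thresholding iteration, and no signal-to-noise condition is needed. We also weaken the sampling, outlier and noise conditions for ARMC itself. Without noise, we show that a convex program succeeds for $np\gtrsim\mu r\log n$ and $\alpha\lesssim1/(\mu r)$. These last two conditions are optimal up to constants.

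## 1. Introduction

### 1.1 Model

Let $L^\star=U^\star\Sigma^\star V^{\star\top}\in\mathbb R^{n\times n}$ have rank $r$, singular values $\sigma_1^\star\ge\dots\ge\sigma_r^\star$, and $\kappa=\sigma_1^\star/\sigma_r^\star$. We write $\|\cdot\|$, $\|\cdot\|_{2,\infty}$ and $\|\cdot\|_\infty$ for the spectral norm, the largest row norm and the largest absolute entry. Assume
$$\|U^\star\|_{2,\infty}^2,\ \|V^\star\|_{2,\infty}^2\le\nu:=\mu r/n .$$
We observe $M=L^\star+S+N$ on a set $\Omega$ that contains each position independently with probability $p$. The operator $P_\Omega$ sets the other entries to zero.

* The outlier matrix $S$ is fixed, with at most $\alpha n$ nonzero entries in each row and column. Its support, signs and magnitudes are otherwise arbitrary.
* The noise $N$ is independent of $\Omega$. Its entries are independent and centered, with variance at most $\sigma^2$ and $|N_{ij}|\le\eta$, where $\sigma\le\eta$.

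Fix a horizon $T\ge1$ and a failure probability $\zeta\le1/2$, and put $\ell=\log(2nT/\zeta)$. For polynomial $T$ and $1/\zeta$, as in [1], we have $\ell\asymp\log n$. The symmetric sub-Gaussian noise of [1] reduces to our model by truncation at $\eta\asymp\sigma\sqrt\ell$.

### 1.2 Previous results

| Result | $np\gtrsim$ | $1/\alpha\gtrsim$ | Noise |
|---|---|---|---|
| Cherapanamjeri–Gupta–Jain [2], fresh samples at each step, accuracy $\epsilon$ | $\mu^2r^2\log^2n\log^2(\mu r\sigma_1^\star/\epsilon)$ | $\mu r$ | no |
| Chen–Fan–Ma–Yan [3], convex, random outliers | $\kappa^4\mu^2r^2\log^6n$ | $\kappa^3\mu r\log n$ | yes |
| Wang–Wei [4], as quoted in [1] | $\kappa^4\mu^2r^2\log n$ | $\kappa^2\mu r$ | no |
| Fu–Wang–Wei [1], ARMC | $\kappa^3\mu^2r^2\log^2n$ | $\kappa^2\mu r$ | yes |
| **Theorem 1(a)**, no sample splitting | $\mu r\log n+\mu^2r^2$ | $\mu r$ | yes |
| **Theorem 1(b)**, cyclic batches | $\mu r\log(2r)\log n$ | $\mu r$ | yes |
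| **Theorem 2**, ARMC | $\kappa^2\mu r\log n+\mu^2r^2$ | $\kappa\mu r$ | yes |
| **Theorem 3**, convex | $\mu r\log n$ | $\mu r$ | no |

Convex programs tolerate a constant fraction of outliers if these are randomly placed and $L^\star$ satisfies an additional joint incoherence condition [5]. That is a different model.

For completion without outliers or noise, Cai, Lu and You [6] recently gave a nonconvex method that needs $np\gtrsim\mu r\log n\log(2\mu r\kappa)$. Hariri [7] and Yan et al. [8] proved that $np\gtrsim\mu r\log n$ suffices for nuclear norm minimization. Theorem 1(b) improves the sample complexity of [6] even in that special case. Theorem 3 extends [7, 8] to the largest possible order of corruption.

### 1.3 New results

Fix $b\ge1$ and $\gamma\in(0,1)$. All constants may depend on $b$ and $\gamma$, and on nothing else.

A *clipper* $\psi_\tau$ is a $b$-Lipschitz function with $|\psi_\tau|\le b\tau$ and $\psi_\tau(x)=x$ for $|x|\le\tau$. It acts entrywise. The functions $x-\psi_\tau(x)$ are the thresholding functions allowed in [1].

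A *shrinker* $f_\lambda$ is an odd 2-Lipschitz function that vanishes on $[-\lambda,\lambda]$ and satisfies $x-\lambda\le f_\lambda(x)\le x$ for $x\ge\lambda$. It acts on singular values. Soft thresholding is an example.

For $K\ge1$ put $q=1-(1-p)^{1/K}\ge p/K$. Write $\Omega$ as a union of independent Bernoulli$(q)$ batches $\Omega_0,\dots,\Omega_{K-1}$. To do so, give each observed position a vector of $K$ independent Bernoulli$(q)$ labels, conditioned to be nonzero. For $K=1$ nothing is split. The iteration is
$$L_0=0,\qquad L_{t+1}=f_{\lambda_{t+1}}\Big(L_t+q^{-1}P_{\Omega_{t\bmod K}}\,\psi_{\tau_t}(M-L_t)\Big).\tag{1}$$
Define the noise level
$$\mathcal N=\sigma\sqrt{(n+\ell/\nu)/q}+\eta\,(\alpha n+\ell/q).$$

**Theorem 1.** There is a constant $C_0$ with the following property. Suppose $\alpha\le1/(C_0\mu r)$ and either

* (a) $K=1$ and $np\ge C_0\,\mu r(\mu r+\ell)$, or
* (b) $K=5+\lceil\log r\rceil$ and $np\ge C_0K\mu r\ell$.

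Take $\Lambda\ge\sigma_1^\star$ and $\lambda_*\ge C_0\mathcal N$, and set $\lambda_t=\gamma^t\Lambda+\lambda_*$ and $\tau_t=8\nu\lambda_t+\eta$. With probability at least $1-\zeta$, for all $t\le T$,
$$\operatorname{rank}L_t\le r,\qquad\|L_t-L^\star\|\le2\lambda_t,\qquad\|L_t-L^\star\|_\infty\le8\nu\lambda_t .$$
Moreover, $S_t=P_\Omega[M-L_t-\psi_{\tau_t}(M-L_t)]$ is supported in $\operatorname{supp}S$, and $\|S_t-P_\Omega S\|_\infty\le(b+1)\tau_t$.

In (b) the same $K$ batches are reused throughout, whatever the condition number and target accuracy. Section 7 implements a step in $O((|\Omega|r+nr^2)\ell)$ operations.

ARMC is (1) with $K=1$ and $\tau_t=\beta_1\gamma^t+\beta_2$, with two changes. The shrinker is replaced by rank-$r$ truncation. For $t\ge1$, its argument is first projected onto the tangent space of the rank-$r$ manifold at $L_t$.

**Theorem 2.** Run ARMC with the tuning of [1], namely $\nu\sigma_1^\star\le\beta_1\le b\nu\sigma_1^\star$ and $(1+\gamma)\eta\le\beta_2\le2b\eta$. Suppose, for a large constant $C_0$, that
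$$np\ge C_0(\kappa^2\mu r\ell+\mu^2r^2),\qquad\alpha\le\frac1{C_0\kappa\mu r},\qquad\mathcal N\le\frac{\sigma_r^\star}{C_0}.$$
With probability at least $1-\zeta$, for $1\le t\le T$,
$$\|L_t-L^\star\|_\infty\le\nu\sigma_r^\star\gamma^t+\min\{\gamma\eta,\ C_0\nu\mathcal N\},$$
and the conclusions of Theorem 1 about $S_t$ hold.

In the regime of [1] we have $\mathcal N\lesssim\mathcal N':=\sigma\sqrt{\log n}\,(\alpha n+\sqrt{n/p})$. That paper requires $\mathcal N'\lesssim\sigma_r^\star/\kappa$, and its sharpest entrywise noise floor is $\sqrt\kappa\,\nu\mathcal N'$. Theorem 2 removes both factors of $\kappa$. Theorem 1 has floor $O(\nu\mathcal N)$ and needs no lower bound on $\sigma_r^\star$.

**Theorem 3.** Let $N=0$ and $\ell=\log(2n/\zeta)$. There is an absolute constant $C_0$ such that, if $np\ge C_0\mu r\ell$ and $\alpha\le1/(C_0\mu r)$, then with probability at least $1-\zeta$ the matrix $L^\star$ is the unique minimizer of
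$$\|L\|_*+\frac{8\nu}{p}\,\|P_\Omega(M-L)\|_1 .$$

Both conditions are optimal in order. The first is necessary even without outliers [9; 8, Proposition 3]. For the second, let $L$ be block diagonal with $r$ constant blocks of size $n/(\mu r)$. When $\alpha=1/(\mu r)$, the admissible pairs $(L^\star,S)=(L,0)$ and $(2L,-L)$ give the same data. Theorem 3 answers the question, posed in [2], of whether the two limits can be attained together.

### 1.4 Method

Theorems 1 and 2 use leave-one-out sequences, as in [4, 10], and a Neumann expansion of singular vectors, as in [2, 11]. Decreasing spectral thresholds, with joint control of spectral, row and entrywise errors, appear in [6]. We add three ingredients.

1. We compare Krylov matrices of the perturbation instead of singular vectors. This needs no spectral gap and removes $\kappa$.
2. We control the sampled Gram matrix of the Krylov matrix in every row. This gives a contraction at $np\asymp\mu r\log n$.
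3. By that contraction, the cyclic iteration forgets a batch before using it again.

Theorem 3 adapts the certificate of Yan et al. [8]. We show that worst-case outliers also act as a contraction in their type of norm, and we bound the entries of the certificate.

## 2. Preliminaries

Let $\delta$ be a sufficiently small constant. Constants called $C$ do not depend on $\delta$.

**Dilation.** Replace each $n\times n$ matrix $Z$ by $\begin{pmatrix}0&Z\\Z^\top&0\end{pmatrix}$, keeping its name, and let $\mathbb D$ be the space of these matrices. Spectral and entrywise norms are unchanged, ranks double, and $f_\lambda$ acts on eigenvalues. Put $U=\operatorname{diag}(U^\star,V^\star)$, with rows $u_i$, and $P=UU^\top$. The projection onto the tangent space $\mathbb T$ at $L^\star$ is $\mathcal PZ=PZ+ZP-PZP$.

Let $\omega^k$ be the dilation of $q^{-1}1_{\Omega_k}$, and let $h^k$ be the dilation of $11^\top-q^{-1}1_{\Omega_k}$. At step $t$ we omit the superscript $t\bmod K$. With $\circ$ the entrywise product, (1) reads
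$$L_{t+1}=f_{\lambda_{t+1}}\big(L^\star+\mathcal W_t(L_t)\big),\qquad\mathcal W_t(L)=L-L^\star+\omega\circ\psi_{\tau_t}(M-L).$$

**Standing inequalities.** Put $a=2\alpha n+C\ell/q$. In Theorem 1, the choice $C_0=\delta^{-8}$ gives
$$\begin{gathered}\nu\ell/q\le\delta^8,\qquad a\nu\le C\delta^4,\qquad\mathcal N\le\delta^4\lambda_t,\\ \tau_t\ge8\nu\lambda_t+\eta,\qquad a\tau_t\le C\delta^4\lambda_t,\qquad\gamma\lambda_t\le\lambda_{t+1}\le\lambda_t.\end{gathered}\tag{2}$$

**Concentration.** "Whp" means with failure probability at most $e^{-A\ell}$, for a large absolute constant $A$. We use $O(\ell nT^2)$ such events, so all hold together with probability at least $1-\zeta/2$. The following standard bounds hold whp.

* **(T1)** [12] For independent centered symmetric matrices of dimension at most $4n^2$ with $\|x_j\|\le B$,
$$\Big\|\sum x_j\Big\|\le C\Big(\sqrt\ell\,\Big\|\sum\mathbb Ex_j^2\Big\|^{1/2}+B\ell\Big).$$
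* **(T2)** (Talagrand's inequality [13]) For independent centered vectors with $\|x_j\|\le B$,
$$\Big\|\sum x_j\Big\|\le C\Big(\Big(\sum\mathbb E\|x_j\|^2\Big)^{1/2}+\sqrt\ell\,\Big\|\sum\mathbb Ex_jx_j^\top\Big\|^{1/2}+B\ell\Big).$$
* **(T3)** [14, Corollary 3.12 and Remark 3.13] Suppose a symmetric $2n\times2n$ matrix has independent centered entries up to symmetry, bounded by $B$, whose variances sum to at most $v^2$ in each row. Then its norm is at most $C(v+B\sqrt\ell)$.

For a matrix $Y$ with $2n$ rows $y_j$, and a $2n\times2n$ matrix $Z$, define
$$\|Y\|_{\rm loc}=\max\Big\{\|Y\|,\ \max_{k,i}\Big\|\sum_j\omega^k_{ij}y_jy_j^\top\Big\|^{1/2}\Big\},\qquad\|Z\|_\omega^2=\sum_{i,j}\omega_{ij}Z_{ij}^2 .$$
We allow square-summable infinite rows $y_j$. They span a space of dimension at most $2n$, so (T1) and (T2) still apply.

Each term in the maximum is a seminorm of $Y$ bounded by $\|Y\|_F/\sqrt q$. Also $\|YF\|_{\rm loc}\le\|Y\|_{\rm loc}\|F\|$. Working row by row gives
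$$\|AY^\top\|_\omega=\|YA^\top\|_\omega\le\|A\|_F\|Y\|_{\rm loc},\qquad\|(\omega\circ Z)Y\|_F\le\|Z\|_\omega\|Y\|_{\rm loc}.\tag{3}$$

Whp, every batch has the following properties.

* **(G1)** $\|\mathcal P(h\circ Z)\|_F\le C\delta^4\|Z\|_F$ for all $Z\in\mathbb T$, and $\|U\|_{\rm loc}\le2$.
* **(G2)** $\sum_{j:S_{ij}\ne0}\omega_{ij}\le a$ for every $i$.
* **(G3)** $\|h\|\le C\sqrt{n/q}$ and $\|\omega\circ N\|\le C\mathcal N$.
* **(G4)** In the bipartite graph of the batch, any $v\le4\ell/q$ vertices span at most $C\ell v$ edges.

Properties (G1) and (G2) follow from (T1), since the tangent projection of an $n\times n$ matrix unit has squared Frobenius norm at most $2\nu$. Property (G3) follows from (T3). For (G4), the edge count is binomial with mean at most $\ell v$. Apply Chernoff's bound and sum over at most $(2n)^v$ sets.

Theorems 1 and 2 use the sparsity of $S$ only through (G2). For $K=1$, (G2) is also implied by the assumption of [1] that each row and column has at most $2\alpha pn$ observed outliers.

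We also need three conditional estimates. Call $(\omega^k_{ij},N_{ij})_{k,j}$ the *data of row $i$*. If $Y$ and $E\in\mathbb D$ are functions of the remaining data, then (T1) and (T2) give, whp,
$$\Big\|\sum_j\omega^k_{ij}y_jy_j^\top\Big\|^{1/2}\le\|Y\|+C\|Y\|_{2,\infty}\sqrt{\ell/q},\tag{4}$$
$$\begin{aligned}\|e_i^\top(h\circ E+\omega\circ N)Y\|\le{}&C\|Y\|_{2,\infty}\Big(\sqrt{\tfrac\ell q}\,\|E\|_{2,\infty}+\tfrac\ell q(\|E\|_\infty+\eta)\Big)\\&+\frac{C\sigma}{\sqrt q}\big(\|Y\|_F+\sqrt\ell\,\|Y\|\big).\end{aligned}\tag{5}$$
If $E\in\mathbb D$ is independent of the current batch, then (T3) gives, whp,
$$\|h\circ E\|\le C\big(\|E\|_{2,\infty}/\sqrt q+\sqrt\ell\,\|E\|_\infty/q\big).\tag{6}$$

## 3. Deterministic lemmas

Assume (2) and (G1)–(G4) in this section.

Call $Y$ *tame* if $\|Y\|\le2$, $\|Y\|_{2,\infty}\le2\sqrt\nu$ and $\|Y\|_{\rm loc}\le4$.

Let $L\in\mathbb D$ have rank at most $2r$. Put $E=L-L^\star$, and let $X$ be an orthonormal basis of the range of $L$. Call $L$ *$\lambda$-regular* if $\|E\|\le2\lambda$ and, for some tame $Y$,
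$$E=YBY^\top,\qquad X=UF_0+\delta YF_1,\qquad\|B\|\le2\lambda,\quad\|F_0\|,\|F_1\|\le2 .$$
Regularity implies
$$\|E\|_{2,\infty}\le8\sqrt\nu\lambda,\quad\|E\|_\infty\le8\nu\lambda,\quad\max_i\sum_j\omega_{ij}E_{ij}^2\le C\nu\lambda^2,\quad\|X\|_{2,\infty}\le3\sqrt\nu.\tag{7}$$
Taking $Y=U$ shows that $L^\star$ is $\lambda$-regular for every $\lambda$, and that $0$ is $\lambda$-regular for $\lambda\ge\sigma_1^\star$.

Suppose $\|E\|_\infty+\eta\le\tau_t$, as is the case when $L$ is $\lambda_t$-regular. Then no uncorrupted entry is clipped, so
$$\mathcal W_t(L)=h\circ E+\omega\circ N+\omega\circ R(L),\qquad R(L)=\psi_{\tau_t}(M-L)-(N-E).\tag{8}$$
Here $R(L)$ is supported in $\operatorname{supp}S$, has entries at most $(b+1)\tau_t$, and is entrywise $(b+1)$-Lipschitz in $L$. By (G2) and (2),
$$\|\omega\circ R(L)\|\le\max_i\sum_j\omega_{ij}|R(L)_{ij}|\le C\delta^4\lambda_t.\tag{9}$$

For $W\in\mathbb D$ with $\|W\|\le\delta\lambda/2$, put $\hat W=W/(\delta\lambda)$ and define the *Krylov matrix*
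$$Y_\lambda(W)=[\,U,\ \hat WU,\ \hat W^2U,\ \dots\,].$$
For other $W$ set $Y_\lambda(W)=[U,0,0,\dots]$. In both cases $\|Y_\lambda(W)\|\le2$ and $\|Y_\lambda(W)\|_F\le2\sqrt r$. If $\|W\|,\|W'\|\le\delta\lambda/2$, the identity $Y=[U,\hat WY]$ gives
$$\|Y_\lambda(W)-Y_\lambda(W')\|_F\le\frac2{\delta\lambda}\|(W-W')Y_\lambda(W')\|_F.\tag{10}$$

**Lemma 1.** If $W\in\mathbb D$, $\|W\|\le\delta\lambda/2$ and $Y=Y_\lambda(W)$ is tame, then $L=f_\lambda(L^\star+W)$ is $\lambda$-regular. Its range basis satisfies $X=YF$ with $\|F\|\le2$.

*Proof.* Scale so that $\lambda=1$. Let $(L^\star+W)X=X\Theta$ collect the eigenvalues of modulus greater than 1. By Weyl's inequality there are at most $2r$ of them. We have $L=Xf_1(\Theta)X^\top$ and $\|E\|\le1+\delta/2$.

Write $X-WX\Theta^{-1}=L^\star X\Theta^{-1}=UF_0$. Then $\|F_0\|\le1+\delta/2$, and iterating gives
$$X=\sum_{k\ge0}\delta^k\hat W^kUF_0\Theta^{-k}.$$
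Hence $X=YF=UF_0+\delta YF_1$ and $WX=\delta YF'$, where $F$, $F_1$ and $F'$ have norm at most 2.

Since $(I-P)L^\star=0$,
$$(I-P)E=(I-P)L=\big(WX-U(U^\top WX)\big)\,\Theta^{-1}f_1(\Theta)X^\top=YB_1X^\top$$
with $\|B_1\|\le3\delta$. Here we used that $U$ is the first block of $Y$. Therefore
$$E=PEP+(I-P)E+PE(I-P)=U(U^\top EU)U^\top+YB_1F^\top Y^\top+U(U^\top X)B_1^\top Y^\top .$$
This equals $YBY^\top$ with $\|B\|\le1+\delta/2+6\delta+3\delta\le2$. ∎

**Lemma 2.** Let $A,A'$ be symmetric, and let $X,X'$ be orthonormal bases of the ranges of $f_\lambda(A)$ and $f_\lambda(A')$. Then
$$\|f_\lambda(A)-f_\lambda(A')\|_F\le2\|(A-A')X\|_F+2\|(A-A')X'\|_F .$$

*Proof.* For eigenpairs $(\theta,x)$ of $A$ and $(\theta',x')$ of $A'$,
$$|x^\top(f_\lambda(A)-f_\lambda(A'))x'|=|f_\lambda(\theta)-f_\lambda(\theta')|\,|x^\top x'|\le2|x^\top(A-A')x'| .$$
The left side vanishes if $|\theta|,|\theta'|\le\lambda$. Sum the squares over the other pairs. ∎

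**Lemma 3 (contraction).** Let $L,L'$ be $\lambda_t$-regular, $D=L-L'$, and $Z=\mathcal W_t(L)-\mathcal W_t(L')$. Then:

1. $\|ZY''\|_F\le C\|Y''\|_{\rm loc}\|D\|_F$ for every $Y''$.
2. $\|ZX''\|_F\le C\delta\|D\|_F$ whenever $X''$ is the range basis of a matrix that is regular at some scale.

*Proof.* Use unprimed and primed letters for the factors in the regularity of $L$ and $L'$. Since $(I-XX^\top)D=-(I-XX^\top)L'$, we have
$$D=XA^\top+A'X'^\top,\qquad A=DX,\quad A'=(I-XX^\top)DX'.$$
Both $A$ and $A'$ have Frobenius norm at most $\|D\|_F$. Split $D=D_0+D_1$, where
$$D_0=UF_0A^\top+A'F_0'^\top U^\top,\qquad D_1=\delta\big(YF_1A^\top+A'F_1'^\top Y'^\top\big).$$
By (3),
$$\|D_0\|_F+\|D_0\|_\omega\le C\|D\|_F,\qquad\|D_1\|_F+\|D_1\|_\omega\le C\delta\|D\|_F,\qquad\|D\|_\omega\le C\|D\|_F.\tag{11}$$
By (8), $Z=h\circ D+\omega\circ\tilde R$, where $\tilde R$ is supported in $\operatorname{supp}S$ and $|\tilde R_{ij}|\le(b+1)|D_{ij}|$. As $h\circ D=D-\omega\circ D$, claim 1 follows from (3) and (11).

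Next we bound the three parts of $ZU$.

* The upper right block of $D_0$, and the transpose of its lower left block, lie in the tangent space at $L^\star$. So (G1) gives $\|(h\circ D_0)U\|_F\le C\delta^4\|D\|_F$.
* By (3) and (11), $\|(h\circ D_1)U\|_F\le C\delta\|D\|_F$.
* By Cauchy–Schwarz in each row and (G2), $\|(\omega\circ\tilde R)U\|_F\le\sqrt{a\nu}\,\|\tilde R\|_\omega\le C\delta^2\|D\|_F$.

Thus $\|ZU\|_F\le C\delta\|D\|_F$. Claim 2 follows from this, claim 1, and $X''=UF_0''+\delta Y''F_1''$. ∎

The next lemma uses a light–heavy decomposition in the spirit of Kahn and Szemerédi [15].

**Lemma 4.** If $L,L'$ are $\lambda$-regular and $D=L-L'$, then $\|h\circ D\|\le C\|D\|_F+C\delta^4\lambda$.

*Proof.* We first show that every $Z\in\mathbb D$ supported on the batch satisfies
$$\|Z\|\le C\big(\sqrt q\,\|Z\|_F+\sqrt\ell\,\|Z\|_{2,\infty}\big).\tag{12}$$
Let $A$ be the adjacency matrix of the batch, $v=\lceil\ell/q\rceil$, and $x$ a unit vector. Put $I=\{i:x_i^2>1/v\}$ and $z_j=vx_j^21_{j\notin I}$.

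Both $z$ and $1_I$ lie in the polytope $\{y\in[0,1]^{2n}:\sum y_j\le v\}$. Its vertices are indicators of sets of size at most $v$. By (G4) and bilinearity,
$$z^\top Az\le C\ell v,\qquad1_I^\top Az\le C\ell v .$$
By Cauchy–Schwarz, the edges with no endpoint in $I$ contribute at most $\|Z\|_F(z^\top Az)^{1/2}/v\le C\sqrt q\|Z\|_F$ to $|x^\top Zx|$.

Orient the edges between $I$ and its complement away from $I$. Inside $I$, repeatedly delete a vertex of minimum degree and orient its remaining edges towards it. By (G4), every vertex of $I$ then has in-degree at most $C\ell$. So
$$\sum_{i\to j}x_j^2\le C\ell+1_I^\top Az/v\le C\ell .$$
The oriented edges contribute at most
$$2\Big(\sum_{i\to j}Z_{ij}^2x_i^2\Big)^{1/2}\Big(\sum_{i\to j}x_j^2\Big)^{1/2}\le C\sqrt\ell\,\|Z\|_{2,\infty}.$$
This proves (12).

Now take $Z=\omega\circ D$. By (11), $\sqrt q\|Z\|_F=\|D\|_\omega\le C\|D\|_F$. By (7), $\|Z\|_{2,\infty}\le C\lambda\sqrt{\nu/q}$. Finally use $h\circ D=D-Z$ and (2). ∎

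## 4. Proof of Theorem 1

Besides the actual run, consider for each $1\le u\le T$ an auxiliary run of (1) that starts at time $u$ from $L^\star$. It uses the same batches and thresholds as the actual run.

Let $\Pi_0=I$, and let $\Pi_m=I-e_me_m^\top$ for $1\le m\le2n$. For each run and each $0\le m\le2n$, start from the initial point of that run and define
$$W_t^m=\Pi_m\mathcal W_t(L_t^m)\Pi_m,\qquad L_{t+1}^m=f_{\lambda_{t+1}}(L^\star+W_t^m),\qquad Y_t^m=Y_{\lambda_{t+1}}(W_t^m).$$
The sequence with $m=0$ is the run itself. For $m\ge1$, the matrices $L_t^m$ and $Y_t^m$ do not depend on the data of row $m$.

We work on the event that the following hold for all runs and times:

* (G1)–(G4);
* (4) and (5) with $i=m$, $Y=Y_t^m$ and $E=L_t^m-L^\star$, for every $m\ge1$;
* (6) with $E=L_t^0-L^\star$, whenever the run has made at most $K-1$ steps. Such a run has not yet used the current batch.

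We prove by induction on $t$ that, for all runs started by time $t$ and all $m$,
$$L_t^m\text{ is }\lambda_t\text{-regular},\qquad\|L_t^m-L_t^0\|_F\le\delta^2\sqrt\nu\,\lambda_t.\tag{13}$$
This holds at the start of each run. Assume it up to time $t$. Fix a run, put $\lambda=\lambda_{t+1}$, and drop the subscript $t$.

**Step 1: the spectral norm.** We claim that $\|h\circ(L^m-L^\star)\|\le C\delta^4\lambda$.

In case (a), use the inequality $\|h\circ(AA'^\top)\|\le\|h\|\,\|A\|_{2,\infty}\|A'\|_{2,\infty}$. It follows by expanding over the columns of $A,A'$ and applying Cauchy–Schwarz. Regularity and (G3) then give the bound $C\sqrt{n/p}\,\nu\lambda\le C\delta^4\lambda$.

In case (b), we find a $\lambda_t$-regular $L'$ such that $L'-L^\star$ satisfies (6) and
$$\|L^0-L'\|_F\le C\delta^4\lambda .$$
If the run has made at most $K-1$ steps, take $L'=L^0$.

Otherwise let $L'$ be the current state of the auxiliary run started at $u=t-K+1$. At time $u$ the two runs are at Frobenius distance at most $4\sqrt r\lambda_u$. Both are regular at times $u,\dots,t$. By Lemmas 2 and 3, each step multiplies their distance by at most $C\delta$. Since $\lambda_u\le\gamma^{-K}\lambda$,
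$$\|L^0-L'\|_F\le C\sqrt r\,(C\delta)^{4+\lceil\log r\rceil}\lambda\le C\delta^4\lambda .$$

By (13) and $\sqrt\nu\le\delta^4$, we also have $\|L^m-L'\|_F\le C\delta^4\lambda$. Apply Lemma 4 to $L^m-L'$, and apply (6) and (7) to $L'-L^\star$. This proves the claim.

In both cases, (8), (9) and (G3) now give
$$\|W^m\|\le\|\mathcal W_t(L^m)\|\le C\delta^4\lambda\le\delta^3\lambda.\tag{14}$$

**Step 2: the Krylov matrices are tame.** Put
$$\rho=\max_m\|Y^m\|_{2,\infty},\qquad g=\max_m\|Y^m\|_{\rm loc},\qquad d=\max_m\|Y^m-Y^0\|_F .$$
Row $i$ of $W^i$ vanishes, so row $i$ of $Y^i$ is $[u_i,0,0,\dots]$. Also $\|Y^m-Y^i\|_F\le2d$ for all $m$. For each $i$, compare $Y^m$ with $Y^i$ and use (4). This gives
$$\rho\le\sqrt\nu+2d,\qquad g\le2+C\rho\sqrt{\ell/q}+2d/\sqrt q\le2+C\delta^4(\rho+d)/\sqrt\nu.\tag{15}$$

For $m\ge1$ we have $W^0-W^m=Z+\Gamma$, where
$$Z=\mathcal W_t(L^0)-\mathcal W_t(L^m),\qquad\Gamma=e_mw^\top+we_m^\top,\qquad w=\mathcal W_t(L^m)e_m .$$
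By (5), (7), (9), (2) and $r\le\nu n$,
$$\|w^\top Y^m\|\le C\delta^4\lambda\big(\|Y^m\|_{2,\infty}+\sqrt\nu\big).\tag{16}$$
By (14), $\|w\|\le\delta^3\lambda$. Hence
$$\|\Gamma Y^m\|_F\le C\delta^3\lambda(\rho+\sqrt\nu).\tag{17}$$
Lemma 3 and (13) give $\|ZY^m\|_F\le Cg\delta^2\sqrt\nu\lambda$. So (10) and (15) yield
$$d\le C\delta(g\sqrt\nu+\rho+\sqrt\nu)\le C\delta(\sqrt\nu+d).$$
For small $\delta$ we conclude that
$$d\le C\delta\sqrt\nu,\qquad\rho\le\tfrac32\sqrt\nu,\qquad g\le3.\tag{18}$$
Thus every $Y^m$ is tame. By Lemma 1, every $L_{t+1}^m$ is $\lambda$-regular.

**Step 3: proximity.** Let $X$ be the range basis of $L_{t+1}^0$ or of $L_{t+1}^m$. Lemma 3 and (13) give $\|ZX\|_F\le C\delta^3\sqrt\nu\lambda$. Lemma 1, (17) and (18) give
$$\|\Gamma X\|_F\le2\big(\|\Gamma Y^m\|_F+\|\Gamma\|\,d\big)\le C\delta^3\sqrt\nu\lambda .$$
By Lemma 2,
$$\|L_{t+1}^0-L_{t+1}^m\|_F\le C\delta^3\sqrt\nu\lambda\le\delta^2\sqrt\nu\lambda .$$

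This closes the induction. The bounds on $L_t$ follow from regularity and (7). The claims about $S_t$ follow from $S_t-P_\Omega S=-P_\Omega R(L_t)$. ∎

## 5. Proof of Theorem 2

Take $C_0=\delta^{-14}$. For the analysis only, set
$$\lambda_t=\delta^3\sigma_r^\star\gamma^t+\delta^{-4}\mathcal N\le2\delta^3\sigma_r^\star .$$
Since $\sigma\le\eta$,
$$\nu\mathcal N\le\eta\big(\nu\sqrt{n/p}+\sqrt{\nu\ell/p}+\alpha\mu r+\nu\ell/p\big)\le4\delta^7\eta .$$
Therefore $8\nu\lambda_t\le\nu\sigma_r^\star\gamma^t+\min\{\gamma\eta,C_0\nu\mathcal N\}$. Together with $a\nu\kappa\le C\delta^{14}$, this verifies (2). It suffices to prove (13) for $t\ge1$.

For $L$ with range basis $X$, put $Q=I-XX^\top$. The tangent projection at $L$ is $\mathcal P_LZ=Z-QZQ$. Define $W_t^m$ as in Section 4, and put
$$\bar W_0^m=W_0^m,\qquad\bar W_t^m=\mathcal P_{L_t^m}(L^\star+W_t^m)-L^\star\quad(t\ge1).$$
Now let $L_{t+1}^m$ be the rank truncation of $L^\star+\bar W_t^m$, and let $Y_t^m=Y_{\lambda_{t+1}}(\bar W_t^m)$. The sequence with $m=0$ is ARMC.

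We use the same events as before, without auxiliary runs. We add (5) with $i=m$ and $Y$ the range basis of $L_t^m$, which also does not depend on the data of row $m$.

Write $\lambda=\lambda_{t+1}$. If $\|\bar W_t^m\|\le\lambda$, then by Weyl's inequality the truncation agrees with the shrinker
$$f_\lambda(x)=\operatorname{sgn}(x)\min\{|x|,\,2(|x|-\lambda)_+\}.$$
So Lemmas 1 and 2 apply to it.

**The step from $t=0$.** Here $E=-L^\star$ for all $m$, so $Z=0$. Identity (8) holds because $\|E\|_\infty\le\nu\sigma_1^\star\le\beta_1$. Also $\|E\|_{2,\infty}\le\sqrt\nu\sigma_1^\star$ and $\sigma_1^\star\sqrt{\nu\ell/p}\le\delta^4\lambda_0$. Hence (6) gives (14), and (5) gives (16). Steps 2 and 3 then prove (13) at time 1.

**The step from $t\ge1$.** Case (a) of Step 1 gives (14). Use unprimed letters $L,E,X,Q$ for sequence $0$, primed letters for sequence $m$, and $D=L-L'$. Let $G$ be the pseudoinverse of $L^\star$. Since $QL^\star=-QE$,
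$$\bar W^0=\mathcal P_LW^0-QEGEQ,\qquad\bar W^m=\mathcal P_{L'}W^m-Q'E'GE'Q'.\tag{19}$$
We have $\|G\|=1/\sigma_r^\star$ and $\lambda_t/\sigma_r^\star\le2\delta^3$. So all these matrices have norm at most $C\delta^3\lambda$.

Row $m$ of $W^m$ vanishes, so $e_m^\top\mathcal P_{L'}W^m=e_m^\top X'X'^\top W^mQ'$. By (7), $\|e_m^\top Q'E'\|\le C\sqrt\nu\lambda$. Hence
$$\|e_m^\top\bar W^m\|\le C\delta^3\sqrt\nu\lambda.\tag{20}$$

The nonzero singular values of $L$ and $L'$ are at least $\sigma_r^\star/2$. Since $QL'=-QD$ and $Q'L=Q'D$,
$$\|Q-Q'\|_F\le\|QX'\|_F+\|Q'X\|_F\le4\|D\|_F/\sigma_r^\star .$$
Subtract the two identities in (19), replacing one factor at a time. This gives
$$\|\bar W^0-\bar W^m\|_F\le2\|(Z+\Gamma)X'\|_F+C(\lambda/\sigma_r^\star)\|D\|_F\le C\delta^3\sqrt\nu\lambda.\tag{21}$$
The last inequality uses Lemma 3 and (13) for $ZX'$. For $\Gamma X'$ it uses the derivation of (17) with $X'$ in place of $Y^m$.

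By (10) and (21), $d\le C\delta^2\sqrt\nu$. By (20), row $m$ of $Y^m$ has norm at most $(1+C\delta^2)\sqrt\nu$. Thus $\rho\le\frac32\sqrt\nu$, and the bound on $g$ in (15) gives $g\le3$. Lemma 1 gives regularity at time $t+1$. Lemma 2 and (21) give the proximity bound in (13). ∎

## 6. Proof of Theorem 3

Take $C_0=\delta^{-8}$. We use (G1) and (G2) for the whole sample, that is, with $q=p$.

### 6.1 A moment contraction

For $s\ge2$, let $\|Z\|_{(s)}$ be the Schatten norm. Let $\|Z\|_{2,s}$ be the $\ell_s$ norm of the Euclidean row norms, and $\|Z\|_{s,s}$ the entrywise $\ell_s$ norm. Following [8], define
$$\mathsf N_s(Z)=\max\big\{\nu^{1/s-1/2}\|Z\|_{2,s},\ \nu^{2/s-1}\|Z\|_{s,s}\big\}.$$
The noncommutative Rosenthal inequality [16] states that independent centered random matrices satisfy
$$\Big(\mathbb E\Big\|\sum x_j\Big\|_{(s)}^s\Big)^{1/s}\le C\sqrt s\,\mathsf v+Cs\Big(\sum\mathbb E\|x_j\|_{(s)}^s\Big)^{1/s}.\tag{22}$$
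Here $\mathsf v$ is the larger of the Schatten $s$-norms of $(\sum\mathbb Ex_jx_j^\top)^{1/2}$ and $(\sum\mathbb Ex_j^\top x_j)^{1/2}$.

For any $F$ and any diagonal $\Delta$,
$$\begin{gathered}\|UF\|_{2,s}\le\nu^{1/2-1/s}\|F\|_{(s)},\qquad\|UF\|_{s,s}\le\nu^{1/2-1/s}\|F^\top\|_{2,s},\\ \|\Delta U\|_{(s)}\le\nu^{1/s}\|\Delta\|_{(s)}.\end{gathered}\tag{23}$$
For the first, sum Jensen's inequality $(u_i^\top FF^\top u_i)^{s/2}\le\|u_i\|^{s-2}u_i^\top(FF^\top)^{s/2}u_i$ over $i$. The second is the first applied to each column of $F$. The third follows from $\operatorname{tr}(U^\top\Delta^2U)^{s/2}\le\operatorname{tr}(U^\top|\Delta|^sU)$, again by Jensen's inequality.

**Lemma 5.** Let $\bar{\mathcal R}$ be the average of $g$ operators $q_0^{-1}P_{\Omega_j\setminus\operatorname{supp}S}$, where the $\Omega_j$ are independent Bernoulli$(q_0)$ sets. Put $\bar q=gq_0$, and assume $s\nu/\bar q\le\delta^2$ and $\alpha\mu r\le\delta^2$. For fixed $Z\in\mathbb D$, the matrix $W=Z-\bar{\mathcal R}Z$ satisfies
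$$\big(\mathbb E\,\mathsf N_s(\mathcal PW)^s\big)^{1/s}\le C\delta\,\mathsf N_s(Z),\qquad\big(\mathbb E\|W\|^s\big)^{1/s}\le C\delta\nu^{-1/s}\,\mathsf N_s(Z).$$

*Proof.* Normalize $\mathsf N_s(Z)=1$ and put $\beta=\delta\nu^{-1/s}$. We claim that, in $L^s$ norm,
$$\|W\|_{(s)}\le C\beta,\qquad\|WU\|_{(s)}\le C\nu^{1/s}\beta,\qquad\|WU\|_{2,s}\le C\sqrt\nu\,\beta.\tag{24}$$

*The mean.* The matrix $\mathbb EW$ is the restriction of $Z$ to $\operatorname{supp}S$. By König's edge-colouring theorem it splits into at most $\alpha n$ matrices $Z^c$, supported on disjoint matchings.

Each $(Z^c)^2$ is diagonal. By (23), the three quantities in (24) for $Z^c$ are therefore at most $\|Z^c\|_{s,s}$ times $1$, $\nu^{1/s}$ and $\sqrt\nu$, respectively. Hölder's inequality gives
$$\sum_c\|Z^c\|_{s,s}\le(\alpha n)^{1-1/s}\nu^{1-2/s}=(\alpha\mu r)^{1-1/s}\nu^{-1/s}\le\beta .$$

*The fluctuation.* The matrix $W-\mathbb EW$ is a sum of independent centered terms $x=\xi Z_{ij}(e_ie_j^\top+e_je_i^\top)$, one for each batch and uncorrupted position. At each position, $\sum\mathbb E\xi^2\le1/\bar q$ and $\sum\mathbb E|\xi|^s\le2\bar q^{\,1-s}$.

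Let $\Delta$ be the diagonal matrix of row norms of $Z$. Then $\sum\mathbb Ex^2\preceq\Delta^2/\bar q$. So (22) bounds the first quantity in (24) by a constant times
$$\sqrt{s/\bar q}\,\|Z\|_{2,s}+s\bar q^{\,1/s-1}\|Z\|_{s,s}\le\Big[(s\nu/\bar q)^{1/2}+s^{1/s}(s\nu/\bar q)^{1-1/s}\Big]\nu^{-1/s}\le3\beta.\tag{25}$$

For the terms $xU$, note that $u_i\perp u_j$ when $i$ and $j$ lie on opposite sides of the dilation. The two variance matrices are thus dominated by $\nu\Delta^2/\bar q$ and $U^\top\Delta^2U/\bar q$. Also $\|xU\|_{(s)}\le\sqrt\nu\|x\|_{(s)}$. By (23) and $\sqrt\nu\le\nu^{1/s}$, the second quantity is at most $C\nu^{1/s}$ times the left side of (25).

For the third quantity, apply (22) to each row, where $\mathsf v\le\sqrt{\nu/\bar q}\,\Delta_{ii}$, and sum the $s$-th powers. The result is at most $C\sqrt\nu$ times the left side of (25). This proves (24).

Finally, $\mathcal PW=AU^\top+UA^\top-U(U^\top A)U^\top$ with $A=WU$. By (23),
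$$\mathsf N_s(\mathcal PW)\le C\big(\|A\|_{(s)}+\nu^{1/s-1/2}\|A\|_{2,s}\big).$$
Both assertions now follow from (24). ∎

### 6.2 The certificate

Put $\theta=8\nu/p$, $H=\theta P_\Omega\operatorname{sgn}(S)$ and $\Omega'=\Omega\setminus\operatorname{supp}S$. Condition on a realization of $\Omega\cap\operatorname{supp}S$ that satisfies (G2).

The absolute row sums of $H$ are at most $8a\nu\le1/8$. So $\|H\|\le1/8$ and $\|HU\|_{2,\infty}\le\sqrt\nu/8$. Hence the fixed matrix $Z_0=U^\star V^{\star\top}-\mathcal PH\in\mathbb T$ satisfies
$$\|Z_0\|_\infty\le2\nu,\qquad\|Z_0\|_{2,\infty}\le2\sqrt\nu,\qquad\mathsf N_s(Z_0)\le2(2n)^{2/s}.$$

Let $J=\lceil\ell\rceil$ and $\mathcal J=\{0,\dots,J\}$. Take independent Bernoulli sets $\Omega_j$, $j\in\mathcal J$, of rate $q_0=p/(J+1)$. Their union has rate at most $p$. We can therefore couple them with $\Omega$, independently across positions, so that all lie in $\Omega$. Set
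$$\mathcal R_j=q_0^{-1}P_{\Omega_j\setminus\operatorname{supp}S},\qquad\mathcal B_j=\mathcal P(\mathrm{Id}-\mathcal R_j).$$
Let $Z_k$ be the average of $\mathcal B_{j_k}\cdots\mathcal B_{j_1}Z_0$ over ordered tuples of distinct indices in $\mathcal J$. Let $Z_k^{(j)}$ be the same average over tuples that avoid $j$. For $1\le k\le J$ put
$$V_k=\frac1{J+1}\sum_j\mathcal R_jZ_{k-1}^{(j)} .$$
By symmetry, $Z_{k-1}-V_k$ is the average of $(\mathrm{Id}-\mathcal R_{j_k})\mathcal B_{j_{k-1}}\cdots\mathcal B_{j_1}Z_0$ over distinct indices. In particular, $\mathcal PV_k=Z_{k-1}-Z_k$.

Fix $k$, and take $s=2J/k$ and $g=\lfloor J/k\rfloor$. This pairing of moment order and group size is due to [8]. Choose $k$ disjoint groups of $g$ allowed indices uniformly at random, and then one index from each group. The resulting tuple is uniform. So each average above is a convex combination of products of $k$ independent group averages.

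Each group has $\bar q\ge p/(4k)$, so $s\nu/\bar q\le8J\nu/p\le\delta^2$. Apply Lemma 5 to the $k$ groups in turn, and use $\nu^{-1/s}\le(2n)^{1/s}\le e^{k/2}$. It follows that each of the variables
$$\xi\in\big\{\nu^{-1}\|Z_k\|_\infty,\ \ \nu^{-1}\|Z_k^{(j)}\|_\infty,\ \ \|Z_{k-1}-V_k\|\big\}$$
has $L^s$ norm at most $(C\delta)^k$. Since $(J+1)^{1/s}\le e^{k/2}$, the same is true for $\xi=\nu^{-1}\max_j\|Z_k^{(j)}\|_\infty$.

By conditional Jensen and Markov's inequality, each such $\xi$ satisfies
$$\mathbb E[\xi^2\mid\Omega]^{1/2}\le8^{-k}\tag{26}$$
except with probability $(C\delta)^{2J}$. For small $\delta$, all these bounds hold together with probability at least $1-e^{-J}\ge1-\zeta/2$.

Define $V=\mathbb E[\sum_{k=1}^JV_k\mid\Omega]$, which is supported on $\Omega'$. Let $n_e$ be the number of sets $\Omega_j$ that contain the position $e$. Then
$$\mathbb E[n_e^2\mid\Omega]\le(p+p^2)/p\le2,\qquad|(V_k)_e|\le p^{-1}n_e\max_j\|Z_{k-1}^{(j)}\|_\infty .$$
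Return to $n\times n$ matrices, and write $\mathcal P^\perp=\mathrm{Id}-\mathcal P$. Using (26), Cauchy–Schwarz and $\mathcal P^\perp Z_k=0$, we obtain
$$\|V\|_\infty\le\frac{\sqrt2}p\Big(2+\frac17\Big)\nu\le\frac\theta2,\qquad\|\mathcal P^\perp V\|\le\frac17,\qquad\|Z_0-\mathcal PV\|_F\le n\nu8^{-J}\le\frac\nu{4n}.\tag{27}$$

### 6.3 Optimality of $L^\star$

By the subgradient inequalities for the two norms, moving from $L^\star$ to $L^\star+D$ increases the objective by at least
$$\langle U^\star V^{\star\top}-H,D\rangle+\|\mathcal P^\perp D\|_*+\theta\|P_{\Omega'}D\|_1 .$$
Substitute $U^\star V^{\star\top}-H=V+(Z_0-\mathcal PV)-\mathcal P^\perp(V+H)$ and use (27). The increase is at least
$$\tfrac12\|\mathcal P^\perp D\|_*+\tfrac\theta2\|P_{\Omega'}D\|_1-\tfrac\nu{4n}\|\mathcal PD\|_F.\tag{28}$$

Write $Z\in\mathbb T$ as $U^\star A^\top+A'V^{\star\top}$ with $\|A\|_F^2+\|A'\|_F^2=\|Z\|_F^2$. By (G2),
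$$p^{-1}\|P_{\Omega\cap\operatorname{supp}S}Z\|_F^2\le2a\nu\|Z\|_F^2 .$$
With (G1), this gives $\|P_{\Omega'}Z\|_F\ge\frac12\sqrt p\,\|Z\|_F$. Hence
$$\|\mathcal PD\|_F\le\frac2{\sqrt p}\big(\|P_{\Omega'}D\|_1+\|\mathcal P^\perp D\|_*\big).$$
Since $\nu/(2n\sqrt p)<\min\{1/2,\theta/2\}$, the expression (28) is positive unless $D=0$. ∎

## 7. Cost of the iteration

**Proposition 4.** In Theorem 1, let $f_\lambda$ be soft thresholding. There is a randomized implementation with $O((|\Omega|r+nr^2)\ell)$ arithmetic operations per step whose iterates satisfy $\|\tilde L_t-L_t\|_F\le\lambda_t/n^2$ for all $t\le T$, with probability at least $1-2\zeta$. Here the SVD of an $r\times n$ matrix counts as $O(nr^2)$ operations.

*Proof.* Let $\hat L_{t+1}$ be the exact update of $\tilde L_t$, with $\hat L_0=\tilde L_0=0$. We show by induction that $\hat L_t$ is $\lambda_t$-regular and
$$\|\hat L_t-L_t\|_F\le\delta^3\lambda_t/n^2,\qquad\|\tilde L_t-\hat L_t\|_F\le\delta^4\lambda_t/n^3 .$$

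Put $\lambda=\lambda_{t+1}$. Since $1/q\le n$, the map $\mathcal W_t$ is $Cn$-Lipschitz in Frobenius norm. By (14), $\|\mathcal W_t(\tilde L_t)\|\le C\delta^3\lambda$. By (10), its Krylov matrix is within Frobenius distance $C\delta^2/n$ of $Y_t^0$. That matrix is therefore tame, by the slack in (18). So $\hat L_{t+1}$ is regular. Lemmas 2 and 3 give
$$\|\hat L_{t+1}-L_{t+1}\|_F\le C\delta\|\hat L_t-L_t\|_F+Cn\|\tilde L_t-\hat L_t\|_F\le\delta^3\lambda/n^2 .$$

It remains to approximate $\hat L=f_\lambda(A)$, where the $n\times n$ matrix $A$ is the sum of a matrix of rank at most $r$ and a sparse matrix, and $\sigma_{r+1}(A)\le\lambda/2$. We use subspace iteration. Let $G$ be an $n\times r$ Gaussian matrix, let $\Pi$ project onto the range of $(AA^\top)^jG$, and output $\tilde L=f_\lambda(\Pi A)$. This has the stated cost for $j=O(\ell)$.

Express $G$ in the left singular basis of $A$. Let $G_1$ be its first $r$ rows and $G_2$ the rest. Standard Gaussian bounds give $\|G_2G_1^{-1}\|\le e^{C\ell}$ whp. The columns of $(AA^\top)^jGG_1^{-1}$ lie in the range of $\Pi$, which gives
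$$\epsilon:=\|(I-\Pi)\hat L\|_F\le\sqrt r\,\lambda\,4^{-j}e^{C\ell}.$$
The function $\Phi(L)=\frac12\|L-A\|_F^2+\lambda\|L\|_*$ is 1-strongly convex with minimizer $\hat L$. Among matrices with $\Pi L=L$, its minimizer is $\tilde L$. Hence
$$\tfrac12\|\tilde L-\hat L\|_F^2\le\Phi(\Pi\hat L)-\Phi(\hat L)\le\sqrt n\,\lambda\epsilon+\epsilon^2/2 .$$
Taking $j$ to be a large constant multiple of $\ell$ gives the required accuracy. ∎

## 8. What remains open

The optimal rate in Theorem 3 is proved for a convex program without noise. The fast method that handles noise loses a factor $\log(2r)$ and cycles through batches. We do not know whether (1) with $K=1$ succeeds at $np\asymp\mu r\log n$. Theorem 1(a) shows that it does when $\mu r\lesssim\log n$, and Step 1 is the only place where its extra term $\mu^2r^2$ is used. As in [2], and in the leave-one-out argument of [1], the outliers may not be chosen after seeing $\Omega$.

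## References

1. Y. Fu, T. Wang, K. Wei. Fast and provable nonconvex robust matrix completion. arXiv:2601.07355.
2. Y. Cherapanamjeri, K. Gupta, P. Jain. Nearly optimal robust matrix completion. ICML 2017; arXiv:1606.07315.
3. Y. Chen, J. Fan, C. Ma, Y. Yan. Bridging convex and nonconvex optimization in robust PCA. *Ann. Statist.* 49 (2021).
4. T. Wang, K. Wei. Leave-one-out analysis for nonconvex robust matrix completion with general thresholding functions. arXiv:2407.19446.
5. X. Li. Compressed sensing and matrix completion with constant proportion of corruptions. *Constr. Approx.* 37 (2013). Y. Chen, A. Jalali, S. Sanghavi, C. Caramanis. Low-rank matrix recovery from errors and erasures. *IEEE Trans. Inf. Theory* 59 (2013).
6. J.-F. Cai, X. Lu, J. You. Near-optimal nonconvex matrix completion. arXiv:2609.17048.
7. E. Hariri. Optimal matrix completion. arXiv:2611.40571.
8. H. Yan, Y. Cao, Y. Tong, Q. Zhang, C. Lu, X. Hu, B. Zhou. Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894.
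9. E. Candès, T. Tao. The power of convex relaxation: near-optimal matrix completion. *IEEE Trans. Inf. Theory* 56 (2010).
10. C. Ma, K. Wang, Y. Chi, Y. Chen. Implicit regularization in nonconvex statistical estimation. *Found. Comput. Math.* 20 (2020). L. Ding, Y. Chen. Leave-one-out approach for matrix completion. *IEEE Trans. Inf. Theory* 66 (2020).
11. P. Jain, P. Netrapalli. Fast exact matrix completion with finite samples. COLT 2015.
12. J. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12 (2012).
13. O. Bousquet. A Bennett concentration inequality and its application to suprema of empirical processes. *C. R. Math.* 334 (2002).
14. A. Bandeira, R. van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. *Ann. Probab.* 44 (2016).
15. J. Friedman, J. Kahn, E. Szemerédi. On the second eigenvalue in random regular graphs. STOC 1989.
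16. M. Junge, Q. Zeng. Noncommutative Bennett and Rosenthal inequalities. *Ann. Probab.* 41 (2013).
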